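# Universality classes of random matrices that are self-adjoint in an arbitrary inner product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local eigenvalue statistics of $M=AF$, where $A$ is a real or complex Wigner matrix and $F$ is any positive-definite matrix. Nothing is assumed about the eigenvectors or the condition number of $F$. At every bulk energy the statistics are independent of the entry distribution and coincide with those of an explicit matrix built from the sine process. At the origin we classify all limits. They form an infinite-dimensional family, and only one member can be unfolded to a sine process. For $F=\mathrm{diag}(j^{D-1})$, the new classes appear exactly when $D>2$. We also derive the limiting level-spacing distribution and show that its small-spacing exponent changes at $D=5/2$ for real entries and at $D=7/3$ for complex entries.

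## I. Introduction

On the scale of their spacing, the eigenvalues of a large Wigner matrix behave like those of the Gaussian orthogonal or unitary ensemble (GOE or GUE). This is now a theorem for general entry distributions [1]. It extends to variance profiles, correlated entries and polynomials in Wigner matrices [2–4].

Joglekar and Karr [5] asked what happens when Hermiticity is replaced by self-adjointness in an inner product $F>0$. The matrix is then $M=AF$, and it has the same spectrum as $\tilde M=F^{1/2}AF^{1/2}$. For $F=\mathrm{diag}(j^{D-1})$ they observed numerically that the spacing distribution depends on $D$ but not on the entry distribution. They proposed $F$-dependent universality classes, and left open both the limiting spacing law and the case of non-diagonal $F$. The theorems cited above do not cover their model, whose variance profile degenerates for every $D>1$.

We treat arbitrary deterministic $F=F_N>0$. The $N\times N$ matrix $A$ is real symmetric ($\beta=1$, with $F$ real) or complex Hermitian ($\beta=2$). The entries of $\sqrt N A$ on and above the diagonal are independent and centered, with all moments finite. They have one fixed law on the diagonal and another off it. The off-diagonal law has variance one, and $\mathbb E A_{12}^2=0$ if $\beta=2$.

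We prove three results.

i) At every bulk energy, the local statistics depend only on $\beta$ and the eigenvalues of $F$. We identify them explicitly (Theorem 1).

ii) At the origin, the limits correspond one-to-one to the limits of the spectrum of $F^{-1}/\mathrm{Tr}F^{-1}$. The GOE or GUE class occurs if and only if $\|F^{-1}\|/\mathrm{Tr}F^{-1}\to0$ (Theorem 2).

iii) The level-spacing distribution is an explicit mixture of Gaudin–Mehta laws (Theorem 3).

Section II treats the local statistics, Sec. III the level density at the origin, and Sec. IV the spacings. Section V compares the results with earlier work.

## II. Local statistics

Let $f_j$ and $\phi_j$ be the eigenvalues and orthonormal eigenvectors of $F$. We call a sequence $E=E_N$ a *bulk energy* if

$$m=-\frac1N\sum_j\frac{f_j}{E+mf_j}\tag{1}$$

has a solution with $v:=\operatorname{Im}m$ bounded below by a positive constant. The origin is a bulk energy for every $F$, with $m=i$. Define $\tau>0$ and real numbers $b_j,\gamma_j$ by

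$$-\frac1{E+mf_j}=\tau(b_j+i\gamma_j),\qquad \sum_j\gamma_j=1.\tag{2}$$

Put $B=\mathrm{diag}(b_j)$ and $\Gamma=\mathrm{diag}(\gamma_j)>0$. We study the point process $\Xi_N=\{\tau(\lambda_k-E)\}$, where $\lambda_1\le\dots\le\lambda_N$ are the eigenvalues of $M$.

Let $\{\xi_\alpha\}$ be the $\mathrm{Sine}_\beta$ process of density $1/\pi$. It is stationary and determined by its correlation functions. Its number of points in $[0,H]$ is $H/\pi+O(\log H)$ in every $L^p$ [6]. Attach to each point an independent vector $\omega_\alpha=(\omega_\alpha(j))_{j\ge1}$ of independent standard Gaussians, real or complex according to $\beta$. Define

$$S_\infty(w)=\lim_{H\to\infty}\sum_{|\xi_\alpha|\le H}\frac1{\xi_\alpha-w},\qquad X(w)=\lim_{H\to\infty}\sum_{|\xi_\alpha|\le H}\frac{\omega_\alpha\omega_\alpha^\dagger}{\xi_\alpha-w}.\tag{3}$$

The first limit exists by summation by parts. The second exists entrywise because, given the points, $X(w)-S_\infty(w)$ is a series of independent centered terms with summable variances.

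Write $X=X(0)$, and let $X^H$ be its partial sum. The same two observations show that the entries of $X-X^H$, $H\ge1$, lie in every $L^p$ and tend to zero there. They also give $S_\infty(iH)\to i$ and $X_{jl}(iH)\to i\delta_{jl}$ in probability. We denote the upper left $k\times k$ block of $X$ by $X_{[k]}$.

**Theorem 1.** *Let $F_N>0$ be arbitrary and let $E$ be a bulk energy. Let $\Xi_N^*$ consist of the reciprocals of the nonzero eigenvalues of $B+\Gamma^{1/2}X_{[N]}\Gamma^{1/2}$. For every real $\varphi\in C_c^\infty(\mathbb R)$,*

$$\mathbb E\exp\Big(i\sum_{x\in\Xi_N}\varphi(x)\Big)-\mathbb E\exp\Big(i\sum_{x\in\Xi_N^*}\varphi(x)\Big)\longrightarrow0 .$$

No limiting level density is required. For example, take $f_j=e^{-aj}$ with $a>0$, and $E=f_n$ with $n/N\to\theta\in(0,1]$. Equation (1) tends to $m=-\theta/m$, so it has a root $m\to i\sqrt\theta$ and the theorem applies.

The proof starts from

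$$\tilde M-E=F^{1/2}KF^{1/2},\qquad K=A+V,\qquad V=-EF^{-1}.$$

We first find the law of finite blocks of the resolvent of $K$, and then pass to the spectrum of $\tilde M$.

We write $\langle\cdot\rangle=N^{-1}\mathrm{Tr}$ and $\eta=\operatorname{Im}z$. The notation $a\prec b$, or $a=O_\prec(b)$, means that for all fixed $\epsilon,C>0$ and large $N$, $|a|\le N^\epsilon b$ with probability at least $1-N^{-C}$.

### A. Resolvent bounds

Set $G(z)=(K-z)^{-1}$, $g=\langle G\rangle$ and $R=(V-m)^{-1}$. The eigenvalues of $R$ are $R_j=-f_j/(E+mf_j)$, and (1) reads $m=\langle R\rangle$. Since $\operatorname{Im}R=vR^\dagger R$,

$$\langle R^\dagger R\rangle=1,\quad |m|\le1,\quad \|R\|\le 1/v,\quad \operatorname{Re}(1-\langle R^2\rangle)=2\langle(\operatorname{Im}R)^2\rangle\ge2v^2 .$$

By the implicit function theorem, the solution of Pastur's equation $m(z)=\langle(V-z-m(z))^{-1}\rangle$ is $m+O(|z|)$ for $|z|\le c_0$, where $c_0>0$ is a small constant. Likewise, the solution moves by $O(t)$ if the variance of $A$ is multiplied by $1-t$, and by $O(1/N)$ if two eigenvalues of $V$ are changed.

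Our first input is the isotropic local law for deformed Wigner matrices ([7, Theorem 2.3]; see also [8]). If $\|V\|\le N^{10}$, $|z|\le c_0$ and $\eta\ge N^{-1+\epsilon}$, then for deterministic unit vectors $x,x'$,

$$x^\dagger\big[G(z)-(V-z-m(z))^{-1}\big]x'\prec(N\eta)^{-1/2}.\tag{4}$$

The bound on $\|V\|$ can be dropped. Clip the eigenvalues of $V$ at $\pm N^{10}$ to obtain $V'$ and $G'$, and let $P'$ project onto the clipped directions. Then

$$\|G-G'\|=\|G(V'-V)P'G'\|\le\|GV\|\,N^{-10}\|V'G'\|\prec N^{-10}\eta^{-2}.$$

Fix $t=N^{-2/3}$. Let $W$ be an independent GOE or GUE matrix with off-diagonal variance $1/N$. Put $K_0=\sqrt{1-t}\,A+V$ and $\hat\phi_j=\phi_j/|R_j|$. The vectors $\hat\phi_j$ may be arbitrarily long.

**Lemma.** *Let each of $x,x'$ be a deterministic unit vector or one of the $\hat\phi_j$. For $|z|\le N^{-\epsilon}$ and $\eta\ge N^{-1+\epsilon}$,*

$$x^\dagger(G-R)x'\prec\psi:=(N\eta)^{-1/2}+|z|+t.\tag{5}$$

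*The left side is $\prec1$ down to $\eta\ge c/N$. Both bounds also hold for $K_0$, and for $\sqrt{1-\theta}A+\sqrt\theta W+V$ with $0\le\theta\le t$.*

*Proof.* For unit vectors, (5) follows from (4).

Let $P$ project onto $\phi_j$ and $\phi_l$, and let a subscript $P$ denote compression to its range. Now let $G'$ be the resolvent with $V$ replaced by $V-VP$. By (4), $PG'x=-Px/m+O_\prec(\psi)$ for unit $x$. The resolvent identity gives

$$G_P^{-1}=(G'_P)^{-1}+V_P=R_P^{-1}+O_\prec(\psi),\qquad PG=G_P(G'_P)^{-1}PG'.$$

Hence $R_P^{-1}(G_P-R_P)R_P^{-1}$ and $R_P^{-1}P(G-R)x$ are $O_\prec(\psi)$. Together with the same computation for $GP$, this proves (5).

For smaller $\eta$, the monotonicity of $\eta\operatorname{Im}x^\dagger Gx$ gives $\operatorname{Im}x^\dagger Gx\prec1$. It remains to integrate

$$|\partial_\eta x^\dagger Gx'|\le\eta^{-1}\big(\operatorname{Im}x^\dagger Gx\cdot\operatorname{Im}x'^\dagger Gx'\big)^{1/2}.\qquad∎$$

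### B. Finite blocks

For $\operatorname{Im}w>0$ and $z=w/(Nv)$, define

$$S(w)=\frac{g(z)-\operatorname{Re}m}{v},\qquad Y_{jl}(w)=\frac{\hat\phi_j^\dagger(G(z)-\operatorname{Re}R)\hat\phi_l}{v}.\tag{6}$$

Let $K$ have eigenvalues $x_\alpha/(Nv)$ and eigenvectors $u_\alpha$, and put $y_\alpha(j)=\sqrt N\hat\phi_j^\dagger u_\alpha$. Up to Hermitian additive constants,

$$S(w)=\sum_\alpha\frac1{x_\alpha-w},\qquad Y(w)=\sum_\alpha\frac{y_\alpha y_\alpha^\dagger}{x_\alpha-w}.\tag{7}$$

**Proposition.** *(a) Let $I=I_N$ be any set of $k$ indices, with $k$ fixed. Then $(S,Y_I)$ converges in law to $(S_\infty,X_{[k]})$, jointly at finitely many points $w$.*

*(b) Uniformly in $j,l$ and large $N$, $\mathbb E\big[|Y_{jl}(i)|^4/(1+|S(i)|^2)^2\big]\le C$.*

We first add a Gaussian component, as in [9]. Both claims concern expectations of smooth functions of finitely many variables (6), with polynomially bounded derivatives.

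By the Lemma, the first three derivatives of such a function with respect to an entry of $A$ are $\prec1$. By a resolvent expansion, this persists when that entry is moved towards zero. Exceptional events are harmless. Indeed, with $A'=A-z+m$ we have $G-R=-RA'R+RA'GA'R$, which bounds all these quantities polynomially in $N$ and $\|A\|$.

Differentiate the expectation along $\sqrt{1-\theta}A+\sqrt\theta W$ and expand in cumulants. The second-order terms cancel off the diagonal and contribute $O(N^\epsilon)$ on it. The remainder is $O(N^2N^{-3/2+\epsilon})$. The total change up to $\theta=t$ is therefore $O(N^{-1/6+\epsilon})$.

It thus suffices to prove the Proposition for $K=K_0+\sqrt tW$. We do this in the next two subsections. We condition on a realization of $K_0$ obeying (4) and (5), and work in its eigenbasis $(e_k)$, so that $K_0=\mathrm{diag}(\kappa_k)$. Write $g_0(z)=\langle(K_0-z)^{-1}\rangle$.

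### C. Eigenvalues

Our second input is fixed-energy universality [10, Theorem 2.2 and the remark after it]. Suppose that $\|K_0\|\le N^C$, and that $c\le\operatorname{Im}g_0(x+i\eta)\le C$ for $|x|\le N^{-1/4}$ and $N^{-9/10}\le\eta\le10$. Then the correlation functions of $K_0+\sqrt tW$ at zero converge vaguely to those of $\mathrm{Sine}_\beta$. The scaling uses the density $\operatorname{Im}m_t/\pi$, where $m_t=g_0(tm_t)$.

The bounds on $g_0$ follow from (4), together with Harnack's inequality when $\eta$ is of order one. Clipping removes the norm condition as before. By (5), the map $\zeta\mapsto g_0(t\zeta)$ sends the disc $|\zeta-m|\le v/2$ into an $o(1)$ neighborhood of $m$. Hence $m_t=m+o(1)$, and $\{x_\alpha\}$ converges in law to $\{\xi_\alpha\}$.

We must also control the distant eigenvalues. We show that for every $\epsilon>0$,

$$\lim_{H\to\infty}\limsup_{N\to\infty}\mathbb P\big(|S(iH)-i|>\epsilon\big)=0,\tag{8}$$

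by a Schur complement argument in the spirit of [11]. Let $G^{(k)}$ be the resolvent with row and column $k$ removed, and put $g_k=N^{-1}\mathrm{Tr}\,G^{(k)}$. Let $W_k$ be the $k$th column of $W$ without its diagonal entry. Then

$$G_{kk}=\frac1{\kappa_k-t\Sigma_k},\qquad \Sigma_k=W_k^\dagger G^{(k)}W_k+\frac zt-\frac{W_{kk}}{\sqrt t}.\tag{9}$$

We have $|g_k-g|\le1/(N\eta)$. Under the expectation $\mathbb E_k$ over row $k$, the quadratic form has mean $g_k$ and fluctuations of order at most $(\operatorname{Im}g_k/N\eta)^{1/2}$ in every $L^p$.

Take $z=iH/(Nv)$, and let $\Omega_n(g)=\{\operatorname{Im}g\ge v/n,\ |g|\le nN^{1/10}\}$. For large $H$,

$$\Omega_4(g)\subset\Omega_5(g_k)\subset\Omega_6(g).$$

Moreover $g\prec1$ and $\operatorname{Im}S(iH)\ge\#\{|x_\alpha|\le H\}/(2H)$. Since $1/\pi>1/4$, the probability of $\Omega_4(g)$ tends to one in the double limit in (8).

On $\Omega_5(g_k)$, put $a=\operatorname{Im}g_k$ and $\mathcal E_k=\Sigma_k-g$. For large $N$ we have $(\mathbb E_k|\mathcal E_k|^4)^{1/4}\le CaH^{-1/2}$. Also, $\operatorname{Im}\Sigma_k$ dominates a weighted sum of squared moduli of independent standard Gaussians. The weights have total $a$, and each is at most $1/H\le a/6$. Concavity of the logarithm gives $\mathbb E_ke^{-\lambda\operatorname{Im}\Sigma_k}\le(1+\lambda a/3)^{-3}$, so $\mathbb E_k(\operatorname{Im}\Sigma_k)^{-2}\le Ca^{-2}$. Finally,

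$$\Big|G_{kk}-\frac1{\kappa_k-tg}\Big|\le\frac{t|\mathcal E_k|}{|\kappa_k-tg|^2}\Big(1+\frac{|\mathcal E_k|}{\operatorname{Im}\Sigma_k}\Big).$$

Replace $g$ by $g_k$ in the denominator, apply $\mathbb E_k$, and change back. Each replacement costs a constant factor. Averaging over $k$ gives

$$\mathbb E\,1_{\Omega_4(g)}|g-g_0(tg)|\le CH^{-1/2}\,\mathbb E\,1_{\Omega_6(g)}\operatorname{Im}g_0(tg).$$

On $\Omega_6(g)$, (5) gives $g_0(tg)=m+o(1)$. This proves (8).

In the series for $S(w)-S(iH)$, the terms with $|x_\alpha|>H'$ contribute at most $C_{w,H}\operatorname{Im}S(iH')/H'$. Let $N$, $H'$ and $H$ tend to infinity in that order. We find that $S\to S_\infty$ in law, jointly with the points.

### D. Eigenvectors

Put $L=N^{1/1000}$ and $J=\{\alpha:|x_\alpha|\le L^2\}$, so that $|J|\prec L^2$. Let $d_\alpha=(x_\alpha-w)^{-1}-(x_\alpha-iL)^{-1}$. Entrywise,

$$Y(w)-S(w)=\sum_{\alpha\in J}(y_\alpha y_\alpha^\dagger-1)d_\alpha+O_\prec(L^{-1/2}).\tag{10}$$

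Indeed, $Y(iL)-S(iL)\prec L^{-1/2}$ by (5). For $\alpha\notin J$ we have $|d_\alpha|\le CL/(x_\alpha^2+L^4)$, so these terms total $O_\prec(1/L)$ by (5) at $w=iL^2$.

Conjugate $W$ by $\mathrm{diag}(\varepsilon_k)$, where the $\varepsilon_k$ are independent uniform signs ($\beta=1$) or phases ($\beta=2$). This preserves both the law of $K$ and its eigenvalues. We may therefore take

$$y_\alpha(j)=\sum_k\varepsilon_ka_{jk}u_\alpha(k),\qquad a_{jk}=\sqrt N\hat\phi_j^\dagger e_k .$$

We show that these sums have small terms and nearly standard covariances.

*The terms are small.* Put $r=tN^{1/36}$. The Lemma for $K_0$ gives

$$\frac1N\sum_k\frac{\eta\,a_{jk}\overline{a_{lk}}}{|\kappa_k-z|^2}=v\delta_{jl}+O_\prec(\psi),\qquad\frac1N\sum_k\frac\eta{|\kappa_k-z|^2}=v+O_\prec(\psi).\tag{11}$$

Thus $O_\prec(Nr)$ indices satisfy $|\kappa_k|\le2r$, and $a_{jk}\prec1$ for each of them.

For $|z|\le N^{-9/10}$ and $\eta\ge N^{-1+\epsilon}$, (5) and (9) give $\Sigma_k=m+O_\prec(N^{-\epsilon/2})$. The same holds for the $2\times2$ version of (9). Consequently

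$$\max_{k,n}|G_{kn}(z)|\prec\frac1t,\qquad |u_\alpha(k)|^2\prec\frac1N\,\frac t{\kappa_k^2+t^2}\quad(\alpha\in J).\tag{12}$$

The second bound uses $|u_\alpha(k)|^2\le\eta\operatorname{Im}G_{kk}$ with $\operatorname{Re}z$ at the eigenvalue. Combining (11) and (12) yields

$$\sum_k|a_{jk}u_\alpha(k)|^2\prec1,\qquad \sum_{|\kappa_k|>r}(1+|a_{jk}|^2)|u_\alpha(k)|^2\prec\frac tr=N^{-1/36}.\tag{13}$$

Each term of the first sum with $|\kappa_k|\le r$ is $\prec1/(Nt)$. Hence $\max_k|a_{jk}u_\alpha(k)|^2\prec N^{-1/36}$.

*The covariances.* With $o_k=a_{jk}\overline{a_{lk}}-\delta_{jl}$,

$$\mathbb E_\varepsilon\, y_\alpha(j)\overline{y_{\alpha'}(l)}=\delta_{jl}\delta_{\alpha\alpha'}+\sum_ko_ku_\alpha(k)\overline{u_{\alpha'}(k)}.$$

Let $\chi$ be a smooth cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$. Set $O_k=\chi(\kappa_k/r)o_k$ and $O=\mathrm{diag}(O_k)$. By (13), the last sum is $u_{\alpha'}^\dagger Ou_\alpha+O_\prec(N^{-1/36})$.

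Take $\eta=L^2/(Nv)$ and $T_{kn}=\mathbb E_W|(\operatorname{Im}G(i\eta))_{kn}|^2$. As in [12], positivity gives

$$\mathbb E_W\sum_{\alpha,\alpha'\in J}|u_{\alpha'}^\dagger Ou_\alpha|^2\le4\eta^2\sum_{k,n}O_k\overline{O_n}\,T_{kn}.\tag{14}$$

By (12), $T_{kn}\prec t^{-2}$. For $k,k'\ne n$, permutation invariance of $W$ shows that $T_{k'n}$ equals $T_{kn}$ computed with $\kappa_k$ and $\kappa_{k'}$ exchanged. The resolvent identity and (12) then give

$$|T_{kn}-T_{k'n}|\prec|\kappa_k-\kappa_{k'}|\,t^{-3}.$$

For fixed $n$ and all $k\ne n$, we can therefore write $\chi(\kappa_k/r)T_{kn}=h(\kappa_k)$. Here $h$ is supported in $[-2r,2r]$, with $\|h\|_\infty\prec t^{-2}$ and $\mathrm{Lip}\,h\prec t^{-3}$.

Convolve $h$ with the Poisson kernel of width $\ell=tN^{-1/9}$. This changes $h(\kappa)$ by at most $C\ell\log N\,(\mathrm{Lip}\,h)\,r^2/(\kappa^2+r^2)$. Apply (11) at height $r$ to this error. Apply (11) at height $\ell$, where $\psi=O(N^{-1/9})$, to the smoothed function. We obtain

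$$\sum_ko_kh(\kappa_k)\prec Nr\big(\ell\,\mathrm{Lip}\,h+N^{-1/9}\|h\|_\infty\big)\prec Nr\,t^{-2}N^{-1/9}.$$

The correction for $k=n$ is $O_\prec(t^{-2})$, which is smaller. So (14) is

$$\prec\eta^2(Nr)^2t^{-2}N^{-1/9}\le CL^4N^{-1/18}.$$

*Conclusion.* Expand a mixed moment of fixed order of the $y_\alpha(j)$, with $\alpha\in J$ and $j\in I$, under $\mathbb E_\varepsilon$. Pairings give Wick's formula with the covariances above. Terms in which four or more indices $k$ coincide are $O_\prec(N^{-1/36})$. All these moments therefore differ from their standard Gaussian values by at most a random variable $\delta$ with $\mathbb E\delta\prec L^2N^{-1/36}$.

For any $J'\subset J$ determined by the eigenvalues, it follows that

$$\mathbb E_\varepsilon\Big|\sum_{\alpha\in J'}(y_\alpha y_\alpha^\dagger-1)_{jl}\,d_\alpha\Big|^4\le C\Big(\sum_{\alpha\in J'}|d_\alpha|^2\Big)^2+C|J|^4\delta .$$

The last term has mean $\prec L^{10}N^{-1/36}$, which tends to zero.

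For $J'=J$ and $w=i$ we have $\sum|d_\alpha|^2\le4\operatorname{Im}S(i)$, and (b) follows from (10).

For $J'=\{\alpha\in J:|x_\alpha|>H\}$ we have $\sum|d_\alpha|^2\le C\operatorname{Im}S(iH)/H$. By (8), these terms of (10) are negligible as $H\to\infty$. By the method of moments, the finitely many remaining $y_\alpha(j)$ converge to independent Gaussians that are independent of the eigenvalues. Together with Sec. II C, this proves (a). ∎

### E. Proof of Theorem 1

We return to $K=A+V$ and put $d=\min_\alpha|x_\alpha|$. If $d\le\epsilon$, then $\operatorname{Im}S(i\epsilon)\ge1/(2\epsilon)$. Part (a) therefore shows that $1/d$ is bounded in probability as $N\to\infty$. By (7),

$$|Y_{jl}(0)-Y_{jl}(i\epsilon)|\le\epsilon(1+d^{-2})\big(\operatorname{Im}Y_{jj}(i)\operatorname{Im}Y_{ll}(i)\big)^{1/2}.$$

Write $Y=Y(0)$. Letting $\epsilon\to0$ shows that $Y_I\to X_{[k]}$ in law. The convergence is uniform in $I$, because $I_N$ was arbitrary. Taking $\epsilon=1$ and using (b) gives

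$$|Y_{jl}|\le\Lambda U_{jl},\qquad \Lambda\text{ bounded in probability},\qquad \mathbb EU_{jl}^4\le C.\tag{15}$$

The matrix $X$ also satisfies (15), with $\Lambda=|S_\infty(0)|+(\sum_\alpha\xi_\alpha^{-2})^{1/2}$.

In the basis $(\phi_j)$, definitions (2) and (6) give the exact identity

$$[\tau(\tilde M-E)]^{-1}=B+Z,\qquad Z=\Gamma^{1/2}Y\Gamma^{1/2}.$$

Let $\Phi(y)=\varphi(1/y)$, with $\Phi(0)=0$. We must compare the law of

$$\mathcal L(Y)=\mathrm{Tr}\,\Phi(B+Z)-\mathrm{Tr}\,\Phi(B)$$

with that of $\mathcal L(X_{[N]})$. All derivatives of $\Phi$ of positive order are integrable. Hence $\mathcal L=\int\theta^{-1}\mathcal L_\theta\,\Psi(\theta)\,d\theta$ for a rapidly decreasing $\Psi$, where $\mathcal L_\theta(Y)=\mathrm{Tr}[e^{i\theta(B+Z)}-e^{i\theta B}]$.

Introduce the norm

$$\|Y\|_\gamma=\sum_j\gamma_j|Y_{jj}|+\Big(\sum_{j,l}\gamma_j\gamma_l|Y_{jl}|^2\Big)^{1/2}.$$

Differentiate $\mathcal L_\theta$ along a segment. Since $B$ is diagonal and $\|e^{i\theta(B+Z)}-e^{i\theta B}\|_{\rm HS}\le|\theta|\|Z\|_{\rm HS}$, we get

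$$|\mathcal L_\theta(Y)-\mathcal L_\theta(Y')|\le|\theta|\,\|Y-Y'\|_\gamma\big(1+|\theta|\|Y\|_\gamma+|\theta|\|Y'\|_\gamma\big).\tag{16}$$

Truncate each entry of $Y$ radially at modulus $H$. By (15), this changes $Y_{jl}$ by at most $\Lambda^2U_{jl}^2/H$. By (16), the change in $\mathcal L$ is small in probability for large $H$, uniformly in large $N$. The same holds for $X$.

For truncated matrices, (16) lets us restrict $\theta$ to a bounded interval. There we use Dyson's series

$$\mathcal L_\theta(Y)=\sum_{n\ge1}\sum_{j_1,\dots,j_n}c_{j_1\dots j_n}\gamma_{j_1}\cdots\gamma_{j_n}Y_{j_1j_2}\cdots Y_{j_nj_1},\qquad |c_{j_1\dots j_n}|\le\frac{|\theta|^n}{n!}.$$

Its coefficients are deterministic, and it can be cut at a fixed order with uniformly small error.

The resulting approximation to $\mathcal L$ is bounded. Each of its moments is a weighted sum of expectations of bounded continuous functions of blocks $Y_I$ of bounded size. The weights have bounded total mass because $\sum_j\gamma_j=1$. Every $k\times k$ principal block of $X$ has the law of $X_{[k]}$, so these moments agree asymptotically for $Y$ and $X$. The characteristic functions then agree as well. Removing the approximations proves the theorem. ∎

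## III. Level density at the origin

Order the weights so that $\gamma_1\ge\gamma_2\ge\cdots$. At $E=0$ we have $B=0$, $\tau=\mathrm{Tr}F^{-1}$ and $\gamma_j=f_j^{-1}/\mathrm{Tr}F^{-1}$.

**Theorem 2.** *At a bulk energy, suppose that $\|B\|\to0$ and $\gamma_j\to\mu_j$ for each $j$. Put $\mu_0=1-\sum_{j\ge1}\mu_j$.*

*(a) The process $\Xi_N$ converges in law to a process $\Pi_{\beta,\mu}$ that depends only on $\beta$ and $\mu$. If $\mu_1=0$, the limit is $\mathrm{Sine}_\beta$.*

*(b) The level density of $\Pi_{\beta,\mu}$ is*

$$\varrho(x)=\frac1\pi\Big(\mu_0+\sum_{j\ge1}\frac{\mu_j}{1+\mu_j^2x^2}\Big).\tag{17}$$

*In particular, different $\mu$ give different processes.*

*(c) If $\mu_1>0$, no homeomorphism of the line maps $\Pi_{\beta,\mu}$ to $\mathrm{Sine}_1$ or $\mathrm{Sine}_2$.*

Every sequence $F_N$ has a subsequence along which the weights converge. The theorem therefore lists all limits at the origin.

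For $f_j=j^{D-1}$, the limit is $\mathrm{Sine}_\beta$ exactly when $D\le2$. For $D>2$ we have $\mu_0=0$ and $\mu_j\propto j^{1-D}$. The eigenvalues of $AF$ then converge without rescaling, and their limiting density is $\pi^{-1}\sum_jf_j/(f_j^2+\lambda^2)$.

*Proof of (a).* By Theorem 1 and Weyl's inequality, it suffices to study $Z_N=\Gamma^{1/2}X_{[N]}\Gamma^{1/2}$. Regard its ordered positive and negative eigenvalues as a point of $\ell^2\oplus\ell^2$. By the Hoffman–Wielandt inequality, this point is Lipschitz in the Hilbert–Schmidt norm.

Define $Z_N^H$ with $X^H$ in place of $X$. Then $\mathbb E\|Z_N-Z_N^H\|_{\rm HS}^2\to0$ as $H\to\infty$, uniformly in $N$. The nonzero spectrum of $Z_N^H$ is that of $\mathcal G^{1/2}\mathrm{diag}(1/\xi_\alpha)\mathcal G^{1/2}$, indexed by $|\xi_\alpha|\le H$, where

$$\mathcal G_{\alpha\alpha'}=\sum_j\gamma_j\overline{\omega_\alpha(j)}\omega_{\alpha'}(j)\longrightarrow\mu_0\delta_{\alpha\alpha'}+\sum_{j\ge1}\mu_j\overline{\omega_\alpha(j)}\omega_{\alpha'}(j).$$

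This convergence holds in probability, since $\gamma_j\le1/j$ implies $\sum_j(\gamma_j-\mu_j)^2\to0$.

The spectrum of $Z_N$ thus converges in probability in $\ell^2\oplus\ell^2$. The reciprocals of its nonzero limiting values define $\Pi_{\beta,\mu}$. If $\mu_1=0$, then $\mathcal G\to1$ and we recover $\{\xi_\alpha\}$.

*Proof of (b).* We use a matrix form of an argument of Aizenman and Warzel [13]. Let $Q$ be bounded on the $N\times N$ matrices with nonnegative imaginary part, and holomorphic near them. Then $\mathbb E\,Q(X_{[N]}(w))$ is holomorphic for $\operatorname{Im}w>0$. By stationarity it does not depend on $\operatorname{Re}w$, so it is constant. Letting $w\to0$ and $w\to i\infty$ gives

$$\mathbb E\,Q(X_{[N]})=Q(i\mathbf 1).$$

For $\operatorname{Im}z>0$, the Stieltjes transform of the reciprocal spectrum is $\mathcal S(z)=\mathrm{Tr}\,Z_N(1-zZ_N)^{-1}$. Whenever $\operatorname{Im}Z_N\ge0$, we have $\|(Z_N-1/z)^{-1}\|\le|z|^2/\operatorname{Im}z$. So $\mathcal S(z)$, its derivatives and their products are admissible choices of $Q$. For $z,z'$ in the upper half-plane this gives

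$$\mathbb E\,\mathcal S(z)=\sum_j\frac{i\gamma_j}{1-iz\gamma_j},\qquad \mathbb E[\mathcal S'(z)\mathcal S'(z')]=\mathbb E\,\mathcal S'(z)\;\mathbb E\,\mathcal S'(z').\tag{18}$$

Both $\operatorname{Im}\mathcal S(z)$ and $\mathcal S'(z)$ are continuous functions of the spectrum in $\ell^2\oplus\ell^2$. Both are bounded in modulus by

$$C_z\mathrm{Tr}\min(1,Z_N^2)\le C_z\big(\operatorname{rank}Z_N^1+\|Z_N-Z_N^1\|_{\rm HS}^2\big),$$

which is bounded in every $L^p$, uniformly in $N$. We may therefore pass to the limit in the imaginary part of the first identity, and in the second identity.

The first identity shows that the mean measure of $\Pi_{\beta,\mu}$ has the same Poisson integral as (17), so the two agree. The poles $\pm i/\mu_j$ of (17) and their residues determine $\mu$.

*Proof of (c).* Suppose that a homeomorphism $\mathcal N$ maps $\Pi_{\beta,\mu}$ to a sine process of unit density. We may take $\mathcal N$ increasing, and then $\mathcal N'=\varrho$. The covariance measure of $\Pi_{\beta,\mu}$ is

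$$\mathcal C(x,x')=\varrho(x)\delta(x-x')-\varrho(x)\varrho(x')\,c\big(\mathcal N(x)-\mathcal N(x')\big),$$

where $c$ is the GOE or GUE two-level cluster function. It has integral one. It is nonnegative by Pólya's criterion, since its Fourier transform [6] is convex and decreases to zero on the positive half-line.

The image of $\mathcal C$ under $a=(x+x')/2$ has density

$$\Delta(a)=\varrho(a)-\int c(r)\,\frac{2\varrho(a+d)\varrho(a-d)}{\varrho(a+d)+\varrho(a-d)}\,dr,$$

where $d=d(a,r)$ solves $\mathcal N(a+d)-\mathcal N(a-d)=r$. This function is bounded and continuous. The image of $|\mathcal C|$ also has bounded density.

Since $\mu_1>0$, $\varrho$ has a strict maximum at zero, so $\Delta(0)>0$. As $|a|\to\infty$, the fraction tends to $\mu_0/\pi$ for each $r$. Indeed, it is at most $2\varrho(a)$, which settles the case $\mu_0=0$, while $d$ stays bounded if $\mu_0>0$. Hence $\Delta(a)\to0$.

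On the other hand, (18) says that $\mathcal C$ annihilates $(x-z)^{-2}(x'-z')^{-2}$. We have

$$\int_{\mathbb R}(x-b-z)^{-2}(x'+b-z)^{-2}\,db=4\pi i\,(x+x'-2z)^{-3}.$$

The integral of the modulus is at most $C_z/(1+|x+x'|^2)$, so Fubini's theorem applies. It gives $\int\Delta(a)(a-z)^{-3}da=0$ for $\operatorname{Im}z>0$. The Poisson integral of $\Delta$ is then affine and bounded, hence constant. This contradicts $\Delta(0)>0=\Delta(\infty)$. ∎

## IV. Level-spacing distribution

Suppose now that the empirical law of the $f_j$ converges weakly to a probability measure $\nu$ on $(0,\infty)$. Bai and Zhang [14] proved that the empirical law of the $\lambda_k$ then converges almost surely. Its limit has Stieltjes transform $-(1+m_\nu(z)^2)/z$, where $m_\nu$ is the solution in the upper half-plane of

$$m_\nu=-\int\frac{f\,d\nu(f)}{z+m_\nu f}.\tag{19}$$

Taking imaginary parts and using Cauchy–Schwarz gives $|m_\nu|\le1$. Hurwitz's theorem gives $m_\nu(z)\to i$ as $z\to0$. The limit therefore has no atom at zero, and it has a density $\sigma_F(x)\le1/(\pi|x|)$.

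Let $p_\beta$ be the Gaudin–Mehta spacing density with unit mean. Fix a bounded interval $I$ on which $\sigma_F$ has average $\bar\sigma>0$, and put $\hat\sigma=\sigma_F/\bar\sigma$.

**Theorem 3.** *The averaged empirical distribution of the spacings $s=N\bar\sigma(\lambda_{k+1}-\lambda_k)$, with $\lambda_k\in I$, converges weakly to the density*

$$p_F(s)=\frac1{|I|}\int_I\hat\sigma(x)^2\,p_\beta\big(\hat\sigma(x)s\big)\,dx.\tag{20}$$

*Suppose that $f_j=(j/N)^{D-1}$ with $D\ge1$, and that zero is interior to $I$. Put $D_\beta=2+1/(1+\beta)$. Then, as $s\to0$,*

$$p_F(s)\sim C\times\begin{cases}s^\beta,&D<D_\beta,\\ s^\beta\log(1/s),&D=D_\beta,\\ s^{(3-D)/(D-2)},&D>D_\beta,\end{cases}\tag{21}$$

*with a constant $C>0$ depending on $\beta$, $D$ and $I$.*

Thus at $D=3$, one of the values simulated in [5], the limiting density is positive at zero spacing. For $D>3$ it diverges there.

*Proof.* For almost every $E\ne0$ with $\sigma_F(E)>0$, the boundary value $m_\nu(E+i0)$ exists, has positive imaginary part, and solves (19). By Hurwitz's theorem, (1) has a root converging to it. So $E$ is a bulk energy, and

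$$\frac\tau N\longrightarrow\int\frac{f\operatorname{Im}m_\nu}{|E+m_\nu f|^2}\,d\nu(f)=\pi\sigma_F(E).\tag{22}$$

Since $|E+mf_j|\ge v|E|$, all $b_j$ and $\gamma_j$ are $O(1/N)$. Theorem 2(a) gives $\Xi_N\to\mathrm{Sine}_\beta$.

Take nonnegative $h,\chi\in C_c(\mathbb R)$ with $\int\chi=1$, and a compact set $I'$ in the interior of $I$. Write $h_k=h(N(\lambda_{k+1}-\lambda_k))$. For large $N$,

$$\frac1N\sum_{\lambda_k\in I}h_k\ge\int_{I'}\sum_k\chi\big(N(\lambda_k-E)\big)h_k\,dE .$$

The integrand is a continuous local functional of the rescaled eigenvalues. Apply Fatou's lemma and then enlarge $I'$. The lower limit of the expectation of the left side is at least

$$\int_I\sigma_F(E)\int_0^\infty h\big(s/\sigma_F(E)\big)\,p_\beta(s)\,ds\,dE .$$

The total mass $N^{-1}\mathbb E\,\#\{\lambda_k\in I\}$ tends to $\int_I\sigma_F$, which is also the mass of this limiting measure. The lower bound therefore implies weak convergence. Rescaling gives (20).

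For the power law, (22) and $m_\nu\to i$ give, as $x\to0$,

$$\pi\sigma_F(x)\sim\int_0^1\frac{y^{D-1}\,dy}{x^2+y^{2(D-1)}}.$$

This is bounded for $D<2$ and logarithmic for $D=2$. For $D>2$ it is asymptotic to a multiple of $|x|^{-\kappa}$, where $\kappa=(D-2)/(D-1)$.

The ratio $p_\beta(s)/s^\beta$ has a positive limit at zero and decays faster than any power at infinity [6]. Also, $\sigma_F^{2+\beta}$ is integrable near zero exactly when $D<D_\beta$. In that case dominated convergence gives the first line of (21).

If $D=D_\beta$, the integrand of (20) behaves like $s^\beta/|x|$ for $s^{1/\kappa}\ll|x|\ll1$. This gives the logarithm.

If $D>D_\beta$, substitute $x=s^{1/\kappa}y$. We obtain $s^{1/\kappa-2}$ times an integral converging to a positive multiple of $\int|y|^{-2\kappa}p_\beta(|y|^{-\kappa})\,dy<\infty$. Finally, $1/\kappa-2=(3-D)/(D-2)$. ∎

## V. Discussion

Independence of the entry distribution, observed in [5] for one diagonal family, holds in the bulk for every inner product. The $F$-dependence of the spacing histograms in that work is the density effect (20), and it disappears on unfolding. New classes that survive unfolding do exist. They occur at the origin when a single eigenvalue carries a positive fraction of $\mathrm{Tr}F^{-1}$.

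The global density of $AF$ was known [14,15], and it is a familiar principle that raw spacings mix the local law over the density. The universality theorems of [2,3] require, for this model, a bounded condition number. Guionnet, Huang and Wang [4] dispense with flatness for linearizations of fixed size, and obtain sine processes.

The closest work on the origin concerns block variance profiles. Krüger and Renfrew [16] determined their density singularities. Ebke and Krüger [17] computed the microscopic one-point function for Gaussian matrices with two or three blocks. Theorem 2 concerns different profiles and gives the whole point process for general entries. The related problem for smallest singular values is studied in [18].

Several ingredients have earlier forms. For $\beta=2$, $X$ is the infinite Hua–Pickrell matrix [19], and matrix Cauchy laws for resolvents appear in scattering theory [20]. Gaussian eigenvector components were obtained for other ensembles in [9,21], and relabelling is applied to eigenvector overlaps in [22]. What is new here, to our knowledge, is universality uniformly over all $F$, the classification in Theorem 2, and the spacing law with its exponents.

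We have not treated spectral edges, where $\operatorname{Im}m\to0$, or entries with heavy tails. The higher correlation functions of $\Pi_{\beta,\mu}$ are determined by its construction, but we have not given them in closed form.
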